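\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\olog}{\omega_{\log}}
\newcommand{\bt}{\mathbf{t}}
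\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\title[The MLK correspondence in all genera]{The multiple log-canonical correspondence \\ for general targets in all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee, Priddis and Shoemaker derived the genus zero Landau--Ginzburg/Calabi--Yau correspondence from the crepant transformation conjecture by means of their multiple log-canonical (MLK) correspondence for $[\CC^N/G]$. We prove the MLK correspondence in all genera for orbifolds with a torus action and for gauged linear sigma models, with arbitrary reductive gauge group and with a superpotential. It takes the form of a finite formula, in the Chow ring of the moduli space of curves, for the effect of changing the R-charge. It follows that, for transformations compatible with shifts, the all-genus crepant transformation conjecture is equivalent to the all-genus equivariant Landau--Ginzburg/Calabi--Yau correspondence.
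\end{abstract}

\maketitle

{\small
\tableofcontents}

\section{Introduction}

The crepant transformation conjecture (CTC) and the Landau--Ginzburg/Calabi--Yau (LG/CY) correspondence both compare curve counts on the two sides of a wall \cite{CR, ChR}. They differ in what is counted. The first counts maps to an orbifold $X$. The second counts maps which are twisted by the log-canonical bundle $\olog$ through a $\CC^*$-action $\rho$ on $X$, called the \emph{R-charge}.

Lee, Priddis and Shoemaker \cite{LPS} found that this twist can be undone. Let $G$ be a finite diagonal group containing $(e^{2\pi i c_j/d})_j$. Their MLK correspondence says that maps to $[\CC^N/G]$ twisted by $\olog^{c}$ have the same Lagrangian cone as untwisted maps, provided $cc_j<d$. From this they deduce that the CTC implies the LG/CY correspondence for Fermat polynomials in genus zero. They remark that Teleman's theorem should give a higher genus version for their target, and they anticipate an extension to hybrid models.

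Our goal is to prove the MLK correspondence without restriction on the genus, the group or the power of $\olog$, and for targets which need not be affine or semisimple. Write $\Omega^\rho_{g,n}$ for the classes on $\Mbar_{g,n}$ defined with R-charge $\rho$, and $v_\rho(z)$ for the state defined by $\rho$-twisted maps from a rotating $\PP^1$ with one marking. Let $\sigma$ be a second $\CC^*$-action, which preserves the superpotential if there is one. For integers $a,b\ge 3$ put
\begin{equation}\label{e:t}
 \bt(z)=-z\sum_{\substack{k,l\ge0\\ (k,l)\neq(0,0)}}\binom{-a}{k}\binom{-b}{l}x^ky^l\,v_{\rho+(l-k)\sigma}(z).
\end{equation}
The main result, Theorem~\ref{t:mlk}, is that
\[
 \sum_{m\ge0}\frac1{m!}\,\pi_{m*}\,\Omega^{\rho}_{g,n+m}\big(\alpha_1,\dots,\alpha_n,\bt(\psi_{n+1}),\dots,\bt(\psi_{n+m})\big)
\]
\emph{is a polynomial in $x$ and $y$, whose coefficient of $(x^ay^b)^{2g-2+n}$ is
$\Omega^{\rho+(a-b)\sigma}_{g,n}(\alpha_1,\dots,\alpha_n)$.} Here $\pi_m$ forgets the last $m$ markings. The identity holds in the Chow ring. It applies to stable maps to orbifolds which are projective over an affine variety, and to the gauged linear sigma model (GLSM) of Fan, Jarvis and Ruan \cite{FJR} with $\epsilon=0^+$, the stability condition which they define for every R-charge. The only hypotheses are those of Section~\ref{ss:targets}, which ensure that the terms are defined.

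In particular, both horizontal arrows of the square considered in \cite{LPS} are, equivariantly, cases of one all-genus theorem:
\[
\begin{tikzcd}[column sep=large]
 \Omega^{0}(K_{\PP(G)}) \arrow[leftrightarrow]{r}{\text{Serre}} \arrow[leftrightarrow]{d}{\text{CTC}} & \Omega^{1}(K_{\PP(G)}) \arrow[leftrightarrow]{d}{\text{equivariant LG/CY}} \\
 \Omega^{0}([\CC^N/G]) \arrow[leftrightarrow]{r}{\text{MLK}} & \Omega^{1}([\CC^N/G]).
\end{tikzcd}
\]
Theorem~\ref{t:ctc} shows that either vertical arrow implies the other in all genera, for any pair of targets, when the transformation matches the states $v_\gamma$ of the two sides.

The closest earlier results, apart from \cite{LPS}, are the following. When the R-charge scales the fibers of a vector bundle, the comparison is accessible to Grothendieck--Riemann--Roch, and gives quantum Serre duality \cite{CG, Ts}. For more general GLSMs, Heath and Shoemaker \cite{HS, Sh} compare genus zero invariants with two markings, where $\olog$ is trivial. Moduli spaces for general R-charges are studied in \cite{CGLLZ}. The LG/CY correspondence itself has recently been established in all genera for the quintic by Guo, Janda and Ruan \cite{GJR}, who prove the equivariant correspondence on the way, and by Chang, Chao and Fan \cite{CCF}, who also state it for Fermat polynomials. These works concern the right vertical arrow.

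We do not reprove them. A change of R-charge must preserve the weight of the superpotential, so our theorem relates local Gromov--Witten theory to the \emph{equivariant} FJRW class of an isolated singularity. In positive genus this does not specialize to Witten's class. Theorem~\ref{t:ctc} is an equivalence between two statements, and we make no claim here about the validity of either one.

The proof of Theorem~\ref{t:mlk} follows an idea from physics, that the topological twist amounts to inserting spectral flow operators at the zeros of a differential (see \cite{BCOV}). The difficulty in families is that zeros run into nodes, and that differentials vanish on whole components. We show that both problems disappear for pluricanonical sections with prescribed residues, after a base change which loses no Chow classes. The operators at the zeros are equivariant Seidel elements \cite{Se, BMO, Ir}. To turn the zeros into markings we use the familiar device of bubbling off a point \cite{Ok}.

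\subsection{Contents of the paper}
Section~\ref{s:twisted} defines the classes $\Omega^\rho$ and the states $v_\rho$, and Section~\ref{s:relations} compares them with known theories. In Section~\ref{s:light} we introduce a generating series with light points and evaluate it in two ways. This gives the MLK correspondence in Section~\ref{s:mlk}. Section~\ref{s:ctc} contains the application to the CTC and the LG/CY correspondence.

\section{Twisted sections}\label{s:twisted}

\subsection{Targets}\label{ss:targets}
We work over $\CC$, and Chow groups have rational coefficients. Let $T$ be a torus. A \emph{target} is a stack $\fX\to BT$ with a line bundle $\cL$, of one of two kinds.
\begin{enumerate}
\item[(M)] $\fX=[X/T]$, where $X$ is a smooth separated Deligne--Mumford stack whose coarse space is projective over an affine variety. The bundle $\cL$ comes from a $T$-linearized ample bundle on the coarse space. We put $X_0=\Spec H^0(X,\cO)$.
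\item[(Q)] $\fX=[V/\Gamma]$, where $V$ is a representation of a reductive group $\Gamma$ and $T=\Gamma/G$. The bundle $\cL$ comes from a character $\vartheta$ whose restriction $\theta$ to $G$ satisfies $V^{s}=V^{ss}\ne\emptyset$. We put $X=[V^s/G]$ and $X_0=\Spec\CC[V]^G$.
\end{enumerate}
In both cases $X\to X_0$ is proper and surjective. Let $\cT$ be the tangent complex of $\fX\to BT$.

A \emph{superpotential} is a function $w$ on $X_0$ of some $T$-weight $\chi$. We allow $w=0$, and then $\chi$ is trivial. Fix a subtorus $A\subset\ker\chi$ such that
\[
 \text{the fixed locus }\Crit(w)^A\subset X\text{ is proper.}
\]
If $\Crit(w)$ is proper, $A$ may be trivial.

\begin{definition}
An \emph{R-charge} is a cocharacter $\rho$ of $T$ which has non-negative weights on the reduced coordinate ring of $X_0^A$ and, if $w\neq0$, satisfies $\langle\chi,\rho\rangle=1$.
\end{definition}

If $w=0$ then $X_0^A$ is finite, by Borel's fixed point theorem, and every cocharacter is an R-charge. In general, if $\rho$ is an R-charge and $\sigma$ is a cocharacter of $A$, then $\rho+\ZZ\sigma$ consists of R-charges. One can always take $A$ to be the identity component of $\ker\chi$, and then any two R-charges differ by such a $\sigma$.

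\begin{notation}
For a cocharacter $\gamma$ and a line bundle $L$, let $\gamma(L)$ be the induced $T$-bundle. Let $I$ be the zero locus of $w$ in the rigidified inertia stack $\bar IX$. From now on $\CH_*$ denotes $A$-equivariant Chow groups tensored with the fraction field of $\CH^*(BA)$. The \emph{state space} is $H=\CH_*(I)$. Degrees $\beta$ lie in $\Hom(\operatorname{Pic}\fX,\QQ)$. Without further mention we allow series $\sum_\beta a_\beta q^\beta$ having finitely many terms below any given value of $\beta(\cL)$.
\end{notation}

\subsection{Moduli spaces}
A \emph{gauged curve} $(C,P)$ over a Deligne--Mumford stack $B$ of finite type consists of a family $C\to B$ of prestable $n$-pointed curves, a $T$-bundle $P$ on $C$ trivialized along the markings, and, if $w\ne0$, an isomorphism $\chi(P)\cong\olog$. The torus $A$ acts trivially on $B$ and $C$.

Let $\fM_C$ be the stack of maps $c\colon C'\to C_b$ such that $C'$ is a balanced twisted $n$-pointed curve, $c$ respects the markings, and on the coarse curve $c$ is a contraction of trees of rational curves (cf.\ \cite{Co}). The smoothing parameter of a node of $C$ pulls back to
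\begin{equation}\label{e:node}
 \textstyle\prod_i s_i^{r_i},
\end{equation}
where $s_i$ and $r_i$ are the smoothing parameters and orders of the nodes of $C'$ on the chain joining its two branches. Thus $\fM_C\to B$ is flat of relative dimension zero.

\begin{definition}
The stack $\cQ(C,P)$ parameterizes points $(C',c)$ of $\fM_C$ with a representable map $u\colon C'\to\fX$ lifting $c^*P$, subject to the following condition.
\begin{enumerate}
\item[(M)] The map $u$ is nonconstant on each contracted component with fewer than three special points.
\item[(Q)] The map $c$ contracts only chains over nodes and markings, $u^*\cL$ has positive degree on each contracted component, and $u$ sends the generic and special points of $C'$ to $[V^s/\Gamma]$.
\end{enumerate}
\end{definition}

The torus $A$ acts through automorphisms of $P$, and there are equivariant evaluation maps to $\bar IX$. The degree of $u^*\cL$ is bounded below on every component, and is non-negative on contracted ones. Indeed, finitely many $T$-eigensections generate a power of $\cL$ on $X$, and one of them is nonzero on that component.

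\begin{lemma}\label{l:proper}
The part of $\cQ(C,P)$ where $\beta(\cL)$ is below a given bound is a Deligne--Mumford stack, separated and of finite type over $B$. In it, the closed substack of sections lying over $X_0^T$ is proper over $B\times X_0^T$.
\end{lemma}

\begin{proof}
In case (M) our objects are twisted stable maps to $C\times_{BT}\fX$ whose markings lie over those of $C$ and whose projection to $C$ is a contraction of rational trees. These conditions define a closed substack, so the claim follows from \cite{AV}.

In case (Q) we use the fact that $\epsilon$-stable orbifold quasimaps of bounded degree form a separated Deligne--Mumford stack of finite type, proper over the affine quotient \cite{CCK}. Locally on $B$, choose very ample bundles $L_1,\dots,L_m$ on $C$ which induce $P$ through a homomorphism $(\CC^*)^m\to T$. They embed $C$ in a product $\Pi=\prod\PP(U_i)$. The group $G'=\Gamma\times_T(\CC^*)^m$ acts on $V'=V\oplus\bigoplus U_i$, and our objects are maps to $[V'/G']$ whose components in the $U_i$ define $C'\to C\subset\Pi$.

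After replacing $\vartheta$ by a multiple, the algebra of $\theta$-semi-invariants is generated over $\CC[V]^G$ by finitely many $\Gamma$-eigenfunctions $f_j$ of $G$-weight $\theta$. Use the character $\vartheta+(M_1,\dots,M_m)$ of $G'$, with the $M_i$ large and generic. A semistable point of $V'$ projects to $V^s$, so it is stable by genericity. The product of $f_j$ with any monomial of the appropriate degrees $M_i+O(1)$ in the $U_i$ is a semi-invariant. Hence $V^s\times\prod(U_i\setminus0)$ is stable.

Choose $1\ll1/\epsilon\ll M_i$. Our objects are then $\epsilon$-stable, since their base points have bounded length and their uncontracted components have large degree. A contracted rational tail has bounded degree, so $\epsilon$-stability forbids it. Our stack is therefore locally closed in the product of $B$ with the quasimap space. Over $X_0^T$, the products above generate all semi-invariants over the functions on $X_0^T$. A common zero of the coordinates of some $U_i$ would thus be a base point of length greater than $1/\epsilon$. So over $X_0^T$ every $\epsilon$-stable quasimap defines a morphism to $\Pi$, and our conditions are closed.
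\end{proof}

The lemma applies equally with $T$ replaced by a subtorus to which $P$ reduces.

\subsection{Virtual classes}
Let $\Sigma\subset C'$ be the divisor of markings and $\pi$ the universal curve. The morphism $\cQ(C,P)\to\fM_C\times(\bar IX)^n$ has a perfect obstruction theory with tangent complex $R\pi_*(u^*\cT(-\Sigma))$. Denote its restriction over $I^n$ by
\[
 f\colon\cQ^0\to\fM_C\times I^n .
\]
There is a natural map $c^*\omega_{C,\log}\to\omega_{C',\log}$, which is generically an isomorphism on uncontracted components. Composing $dw$ with it gives a cosection
\[
 \delta\colon R^1\pi_*(u^*\cT(-\Sigma))\to R^1\pi_*\omega_{C'}=\cO .
\]

The normal cone of $f$ lies in the kernel of $\delta$, by the argument of \cite{CL}. Namely, $u\mapsto w(u)$ maps $\cQ^0$ to the total space of $\pi_*\omega_{C'}$, and $\delta$ is the induced map of relative obstruction sheaves. That total space is smooth over $\fM_C$, so its relative normal cone has zero image in $R^1\pi_*\omega_{C'}$. Functoriality of normal cones gives the claim. We therefore have the cosection localized virtual pullback $f^!_\delta$ of \cite{KL1} and \cite[\S2.2]{CKL}, with values in the Chow groups of the zero locus of $\delta$. The use of cycles on $w^{-1}(0)$ as states is due to Kiem and Li \cite{KL2}.

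In bounded degree, the $A$-fixed part of the zero locus of $\delta$ is proper over $B$. To see this, note that a function on $X_0$ of weight $\mu$ gives a section of $\mu(P)$ on $C$. At an $A$-fixed point this section vanishes unless $\mu|_A$ is trivial, so $u$ lies over $X_0^A$. If moreover $\delta=0$, then by Serre duality the uncontracted components map generically to $\Crit(w)$. By Borel's theorem they lie over the image of $\Crit(w)^A$, which is a finite subset of $X_0^T$. The contracted trees are constant in $X_0$, so Lemma~\ref{l:proper} applies. Pushforward to $B$ is thus defined by the localization theorem \cite{EG}.

\begin{definition}
The operator $Z(C,P)\colon\CH_*(B\times I^n)\to\CH_*(B)$ is the composition of flat pullback to $\fM_C\times I^n$, the map $f^!_\delta$, multiplication by $q^\beta$, and pushforward to $B$.
\end{definition}

The same definition applies after any base change, and each step commutes with proper pushforward, flat pullback and Gysin maps. Hence states $\alpha=(\alpha_1,\dots,\alpha_n)$ define an operational class $Z(C,P;\alpha)\in\CH^*(B)$, compatible with base change.

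\begin{definition}
For an R-charge $\rho$ and the universal curve $C\to\Mbar_{g,n}$, set
\[
 \Omega^\rho_{g,n}(\alpha)=Z\big(C,\rho(\olog);\alpha\big)\in\CH^*(\Mbar_{g,n}),
\]
with $\olog$ trivialized at the markings by the residue. We write $\psi_i$ for the cotangent classes on $\Mbar_{g,n}$. An insertion $h\psi_i^k$ means an insertion of $h$, followed by multiplication by $\psi_i^k$.
\end{definition}

\subsection{Gluing a cap}
Suppose that $\gamma+\ZZ\sigma$ consists of R-charges, where $\sigma=0$ is allowed. A \emph{cap} is a gauged curve $(C_2,P)$ whose fibers are chains of rational curves with a single marking on an end component, and for which $P=\gamma(\olog)\otimes\sigma(L)$ for some line bundle $L$.

Positive powers of $\olog$ have no sections on a cap. So $w(u)=0$, and the evaluation map factors through $I$. The cocharacter $\sigma$ acts trivially on $X_0^A$, while $\gamma$ has non-negative weights there. Hence every $A$-fixed section lies over the locus in $X_0$ fixed by $\gamma$ and $\sigma$. By Lemma~\ref{l:proper}, the $A$-fixed part of $\cQ(C_2,P)$ is proper over $B\times I$ in bounded degree. We can therefore define
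\[
 K(C_2,P)\colon\CH_*(B)\to\CH_*(B\times I)
\]
as follows. Pull back to $\fM_{C_2}$, apply the ordinary virtual pullback for $R\pi_*u^*\cT$, multiply by $q^\beta$ and by the order of the marking, and push forward by the evaluation map with inverted band. These are the conventions of \cite{AGV}.

\begin{lemma}\label{l:glue}
Let $(C,P)$ be obtained by attaching a cap $C_2$ to the last marking of an $(n+1)$-pointed gauged curve $C_1$. Then, on $\CH_*(B\times I^n)$,
\[
 Z(C,P)=Z(C_1,P)\circ K(C_2,P).
\]
\end{lemma}

\begin{proof}
Consider the stack of points of $\fM_C$ with a chosen node separating $C_1$ from $C_2$, and let $r$ be the order of this node. By \eqref{e:node}, flat pullback to $\fM_C$ is the pushforward of $r$ times flat pullback to this stack. Stability is a condition on components. So over this stack our moduli space is $\cQ(C_1,P)\times_{B\times\bar IX}\cQ(C_2,P)$, as in \cite[\S5]{AGV}.

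Let $\Sigma_1\subset C_1'$ consist of all $n+1$ markings. The triangle
\[
 u^*\cT|_{C_1'}(-\Sigma_1)\to u^*\cT(-\Sigma)\to u^*\cT|_{C_2'}
\]
gives compatible obstruction theories for the projection to $\cQ(C_2,P)$. The inclusion $\omega_{C_1'}\subset\omega_{C'}$ preserves the trace, so the cosection for $C$ restricts to the cosection for $C_1$.

In this situation \cite[Theorem~2.9 and Remark~2.12]{CKL} says that the localized virtual pullback of the virtual class of the target equals the localized virtual class of the source, pushed to the zero locus of the restricted cosection. (One reduces to a smooth base by resolving the cycle to which the operators are applied.) It remains to commute this localized pullback with the pushforward $\cQ(C_2,P)\to B\times I$.
\end{proof}

\begin{definition}
Let $\CC^*$ rotate $\PP^1$, with coordinate $\zeta$ and marking $\infty$, and let $z$ be the weight of the cotangent line at $0$. The form $d\zeta/\zeta$ gives an equivariant isomorphism $\olog\cong\cO(-[0])$, which we use to trivialize $\olog$ at $\infty$. The \emph{Seidel class} of an R-charge $\gamma$ is the $\CC^*$-equivariant class
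\[
 v_\gamma(z)=K\big(\PP^1,\gamma(\olog)\big)\in H[[z]].
\]
\end{definition}

Here equivariant classes are defined by the finite-dimensional approximations to $B\CC^*$. Thus the cap $\PP(L\oplus\cO)$ over any base, with tangent line $L$ along the zero section, has $K=v_\gamma(-c_1(L))$.

\begin{remark}\label{r:variants}
The arguments of this paper are unaffected by the following additions.
\begin{enumerate}
\item One may multiply by cotangent classes of the coarse curve of $C'$ at the first $n$ markings. This gives descendant invariants.
\item One may take $\alpha_i$ to be the image of a smooth stack proper over $I$, retain the evaluation map to that stack throughout, and cap with a cohomology class on it at the end. This gives the theory in cohomology, including odd insertions.
\item If $X$ is proper and $A$ is trivial, one may multiply by $\mathbf{s}(R\pi_*u^*F)$, for a vector bundle $F$ on $\fX$ and an invertible multiplicative class $\mathbf{s}$. Caps then carry $\mathbf{s}(R\pi_*(u^*F(-\Sigma)))$, and Lemma~\ref{l:glue} persists.
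\end{enumerate}
\end{remark}

\section{Relations to known theories}\label{s:relations}

\subsection{Gromov--Witten theory}
Let $w=0$ and $\rho=0$. Over $\Mbar_{g,n}$ the map $c$ is the stabilization. So $\Omega^0$ is the equivariant Gromov--Witten theory of $X$ in case (M), and its quasimap theory in case (Q). The two are related by wall-crossing \cite{Zh}.

For $\rho\ne0$, case (M) twists by the log-canonical bundle of the \emph{stabilized} curve. This differs from that of the source only when there are rational tails. Twisting by the latter gives nonseparated moduli spaces in general \cite{CGLLZ}.

\subsection{The gauged linear sigma model}
In case (Q) there are no rational tails, and $c^*\olog=\olog$. The stack $\cQ(C,\rho(\olog))$ is the stack of Landau--Ginzburg quasimaps of \cite{FJR} with $\epsilon=0^+$, and $\delta$ is the usual cosection. For narrow insertions, $\Omega^\rho$ is thus the GLSM virtual class pushed to $\Mbar_{g,n}$, without normalizing signs or constants.

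\subsection{$W^c$ structures and quantum Serre duality}
Let $\CC^*$ act on $\CC^N$ with positive weights $c_j$, let $G\subset GL_N$ be a finite group commuting with it, and put $\Gamma=G\cdot\CC^*$. Then $T\cong\CC^*$ and $X=[\CC^N/G]$, and cases (M) and (Q) agree. For the diagonal groups of \cite{LPS}, $w=0$ and $\rho=c\in\ZZ$, our objects are $W^c$ structures with sections. Up to a normalizing constant, $\Omega^c$ is their theory twisted by the inverse Euler class. We label sectors by monodromy, so their isomorphism $i_c$ of state spaces becomes the identity. General multiplicative classes are covered by Remark~\ref{r:variants}(3) with $X=BG$.

Next let $X$ be the total space of a bundle $F^\vee$ over a projective GIT quotient $Y$, in case (Q), and let $\rho$ scale the fibers. With states pushed forward from $Y$, the class $\Omega^\rho$ is defined by the inverse Euler class of $R\pi_*(u^*F^\vee\otimes\omega)$. By Serre duality this is, up to sign, the Euler class of $R\pi_*u^*F$. Comparing $\Omega^0$ with $\Omega^\rho$ is quantum Serre duality.

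\section{Twisting at light points}\label{s:light}

Fix cocharacters $\rho,\sigma$ such that $\rho+\ZZ\sigma$ consists of R-charges, and integers $a,b\ge0$. Write $\nu=2g-2+n$ and assume $\nu>0$.

\subsection{The generating series}
An \emph{expansion} of a pointed prestable curve is obtained by inserting chains of rational curves at nodes and markings. For a family $C\to B$, let $B_m\to B$ parameterize expansions $\tilde C$ of the fibers together with $m$ ordered \emph{light points}. These are smooth unmarked points, allowed to coincide, with at least one on each inserted component. The space $B_{m+1}$ is the universal curve over $B_m$, so $B_m\to B$ is flat and proper with reduced fibers. For $B=\Mbar_{g,n}$ it is one of Hassett's spaces \cite{Ha}. The bundle $\olog$ of $\tilde C$ is pulled back from $C$.

On $B_{k+l}$ let $D$ be the sum of the first $k$ light points and $E$ the sum of the last $l$. Put
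\[
 P_{k,l}=\rho(\olog)\otimes\sigma\big(\cO(D-E)\big),\qquad
 e_{k,l}=c_k\big(\pi_*(\olog^a|_D)\big)\;c_l\big(\pi_*(\olog^b|_E)\big).
\]
Since $\langle\chi,\sigma\rangle=0$, the pair $(\tilde C,P_{k,l})$ is a gauged curve. For $B=\Mbar_{g,n}$, with $p\colon B_{k+l}\to B$ the projection, define
\begin{equation}\label{e:Phi}
 \Phi_{g,n}(\alpha)=\sum_{k,l\ge0}\frac{x^ky^l}{k!\,l!}\;p_*\big(e_{k,l}\cdot Z(\tilde C,P_{k,l};\alpha)\big).
\end{equation}
At $x=y=0$ this is $\Omega^\rho_{g,n}(\alpha)$.

\subsection{Pluricanonical sections}
Call an integer $a\ge0$ \emph{admissible} for $(g,n)$ if $a\neq1$, and in addition $a\ne2$ when $n=0$.

\begin{lemma}\label{l:section}
Let $a$ and $b$ be admissible. There are a smooth variety $B$, a morphism $B\to\Mbar_{g,n}$ with pulled back curve $C$, and sections $\eta_a\in H^0(C,\olog^a)$ and $\eta_b\in H^0(C,\olog^b)$ such that:
\begin{enumerate}
\item pullback to $B$ is injective on Chow rings and on cohomology;
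\item $\eta_a$ and $\eta_b$ have residue $1$ at every marking;
\item neither section vanishes at a node, or on a whole component, of any fiber.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1.} Choose a generically finite surjection $B'\to\Mbar_{g,n}$ from a smooth projective variety, such that the local system $H_1(C_s,\ZZ/3)$ is trivial over the locus of smooth curves. We claim that the double cover of the nodal locus given by the two branches has a section.

A node determines a vanishing circle in the nearby smooth fibers, and a branch orients it. If the node is nonseparating, attach to the branch the class of the oriented circle in $(\ZZ/3)^{2g}$. This is nonzero, and it changes sign with the branch. If the node is separating, attach to the branch the set of markings and the subspace of $(\ZZ/3)^{2g}$ carried by its side. By stability these differ for the two branches.

The labels are well defined and locally constant, because the locus of smooth curves meets each small ball in $B'$ in a connected set. Order the finite set of labels and choose the branch with the smaller label. This proves the claim. The residue on the chosen branch now trivializes $\olog$ on the union $S$ of the nodal locus and the markings.

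\emph{Step 2.} By \cite{Jo} there is an affine variety $B$ which is a torsor under a vector bundle over $B'$. It satisfies (1), by homotopy invariance and the projection formula. For $a=0$ take $\eta_0=1$. For $a\ge2$ we show that
\begin{equation}\label{e:res}
 \pi_*\olog^a\to\pi_*(\olog^a|_S)=\pi_*\cO_S
\end{equation}
is surjective. Both sides commute with base change, so we may check this on a fiber. There $S$ is the reduced set of special points, and the cokernel embeds in
\[
 \bigoplus_{Y} H^1\big(Y,\omega_Y\otimes\omega_{Y,\log}^{a-1}\big),
\]
where $Y$ runs over the components of the normalization. This group vanishes because $\deg\omega_{Y,\log}>0$.

As $B$ is affine, the section $1$ lifts to a global section $\eta_a$. It satisfies (2), and it satisfies (3) on every fiber with a special point, since each component of such a fiber contains one.

\emph{Step 3.} It remains to treat smooth fibers when $n=0$ and $a\ge3$. Over their locus the kernel of \eqref{e:res} is the whole bundle, whose rank is $(2a-1)(g-1)>3g-3$. The kernel is globally generated. After adding a general section of it to $\eta_a$, the fibers on which $\eta_a$ vanishes form a closed subset of $B$ of codimension greater than $\dim\Mbar_g$. Removing this subset preserves (1). The section $\eta_b$ is obtained in the same way.
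\end{proof}

\begin{proposition}\label{p:poly}
Let $a$ and $b$ be admissible. Then $\Phi_{g,n}(\alpha)$ is a polynomial of degree at most $a\nu$ in $x$ and at most $b\nu$ in $y$. Its coefficient of $x^{a\nu}y^{b\nu}$ is $\Omega^{\rho+(a-b)\sigma}_{g,n}(\alpha)$.
\end{proposition}

\begin{proof}
It suffices to prove this after pullback to the variety $B$ of Lemma~\ref{l:section}. Since $p$ is flat and proper, the pullback is given by \eqref{e:Phi} for the family over $B$. The class $e_{k,l}$ is the Euler class of a bundle of rank $k+l$ on $B_{k+l}$, and this bundle has the section $(\eta_a|_D,\eta_b|_E)$. Let $Y$ be its zero scheme.

An inserted chain lies over a node or a marking of $C$, where $\eta_a$ and $\eta_b$ are nonzero. Every inserted component carries a light point. So $Y$ is contained in the open set where $\tilde C=C$, which is smooth over $B$. There $Y$ is defined by
\[
 D\le\operatorname{div}\eta_a,\qquad E\le\operatorname{div}\eta_b .
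\]
The right-hand sides are relative effective divisors in the smooth unmarked locus, of degrees $a\nu$ and $b\nu$. If $k>a\nu$ or $l>b\nu$, then $Y$ is empty and $e_{k,l}=0$.

Let $k=a\nu$ and $l=b\nu$. Then $Y\to B$ is a base change of the map from Cartesian powers to symmetric powers, so it is finite and flat of degree $k!\,l!$. In particular $Y$ has the expected codimension, and $e_{k,l}\cap[B_{k+l}]=[Y]$. Over $Y$ the two sections give isomorphisms $\cO(D)\cong\olog^a$ and $\cO(E)\cong\olog^b$. By Lemma~\ref{l:section}(2) these respect the trivializations at the markings. Hence
\[
 (\tilde C,P_{k,l})|_Y\cong\big(C,(\rho+(a-b)\sigma)(\olog)\big)|_Y
\]
as gauged curves. Compatibility of $Z$ with base change and the projection formula give the last assertion.
\end{proof}

\subsection{From light points to markings}
Let $\bt(z)$ be the series \eqref{e:t}, formed with the present $a$ and $b$. Admissibility is not needed in this subsection.

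\begin{proposition}\label{p:ode}
We have
\[
 \partial_x\Phi_{g,n}(\alpha)=\pi_{1*}\,\Phi_{g,n+1}\big(\alpha,\partial_x\bt(\psi_{n+1})\big),
\]
and likewise with $\partial_y$ in place of $\partial_x$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Differentiating \eqref{e:Phi} singles out one light point $o$ of the first kind. We continue to write $D$ for the sum of the other $k$. Let $C^\circ$ be the universal curve over $\Mbar_{g,n+1}=(\Mbar_{g,n})_1$, regarded as an $n$-pointed prestable curve with an additional section $o$. The spaces of light points for $C^\circ$ are the spaces $(\Mbar_{g,n})_{1+k+l}$. The exact sequence
\[
 0\to\olog^a(-D)|_o\to\olog^a|_{o+D}\to\olog^a|_D\to0
\]
shows that $\partial_x\Phi_{g,n}(\alpha)=\pi_{1*}\Psi(C^\circ,o)$, where
\begin{equation}\label{e:Psi}
 \Psi=\sum_{k,l}\frac{x^ky^l}{k!\,l!}\,p_*\Big(c_1\big(\olog^a(-D)|_o\big)\,e_{k,l}\,Z\big(\tilde C,P_{k,l}\otimes\sigma(\cO(o));\alpha\big)\Big).
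\end{equation}
This expression makes sense for any family of prestable curves with a smooth unmarked section $o$, and it commutes with base change.

\emph{Step 2.} Apply \eqref{e:Psi} to the blowup of $C^\circ\times\mathbb{A}^1$ along $o\times0$, with the strict transform of $o\times\mathbb{A}^1$ as section. We obtain a class on $\Mbar_{g,n+1}\times\mathbb{A}^1$, whose restrictions to $1$ and to $0$ agree. The first restriction is $\Psi(C^\circ,o)$.

Over $0$ the curve is $C_1\cup C_2$. Here $C_1$ is the universal $(n+1)$-pointed curve, and $C_2=\PP(T_o\oplus\cO)$ is attached along $\infty$. The section $o$ has become the zero section of $C_2$, whose cotangent class is $\psi_{n+1}$. The bundle $\olog$ restricts to the log-canonical bundles of $C_1$ and $C_2$.

The fundamental cycle of the space of light points on $C_1\cup C_2$ is the sum, over all ways of distributing the points, of the fiber products of the spaces for $C_1$ and $C_2$. The classes $e_{k,l}$ factor accordingly, and the other Chern class in \eqref{e:Psi} involves only $C_2$. Lemma~\ref{l:glue} therefore gives
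\[
 \Psi(C^\circ,o)=\Phi_{g,n+1}\big(\alpha,h(\psi_{n+1})\big).
\]
Here $h(z)\in H[[z]][[x,y]]$ is given by \eqref{e:Psi} for $(\PP^1,\infty)$ and $o=0$, computed $\CC^*$-equivariantly and with $K$ in place of $Z$.

\emph{Step 3.} The space of $k+l$ light points on $(\PP^1,\infty)$ is smooth and projective. So an equivariant Chow class on it is determined by its restriction to the fixed locus \cite{Br}. On a fixed component, each light point is either at $0$ or on the chain inserted at $\infty$.

Suppose that some light point is on the chain. There $\olog$ has the invariant nowhere vanishing section $d\zeta/\zeta$. So one of the two bundles defining $e_{k,l}$ has a direct summand with an invariant nowhere vanishing section, and $e_{k,l}$ restricts to zero.

The only other fixed component is the point $\mathrm{pt}$ at which all light points lie at $0$. Its tangent weights are all $-z$. The weights of the two bundles are $(a+i)z$ for $0\le i<k$, and $(b+j)z$ for $0\le j<l$. Hence
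\[
 e_{k,l}=k!\,l!\binom{-a}{k}\binom{-b}{l}[\mathrm{pt}].
\]
At this point $c_1(\olog^a(-D)|_0)=(a+k)z$. Since $\cO([0])\cong\olog^{-1}$, the $T$-bundle there is $(\rho+(l-k-1)\sigma)(\olog)$. Consequently
\[
 h(z)=z\sum_{k,l\ge0}(a+k)\binom{-a}{k}\binom{-b}{l}x^ky^l\,v_{\rho+(l-k-1)\sigma}(z).
\]
As $(a+k)\binom{-a}{k}=-(k+1)\binom{-a}{k+1}$, this equals $\partial_x\bt(z)$. The statement for $y$ follows on exchanging $(x,a,\sigma)$ with $(y,b,-\sigma)$.
\end{proof}

\section{Correspondences}\label{s:mlk}

\subsection{The MLK correspondence}
Let $\bt(z)$ be any series which is divisible by $z$ and vanishes at $x=y=0$. The \emph{translation} of a system of classes $\Omega$ is
\[
 (\bt\Omega)_{g,n}(\alpha)=\sum_{m\ge0}\frac1{m!}\,\pi_{m*}\,\Omega_{g,n+m}\big(\alpha,\bt(\psi_{n+1}),\dots,\bt(\psi_{n+m})\big),
\]
as in \cite{Gi, PPZ}. The coefficient of $x^ky^l$ involves only $m\le k+l$. We will use the identity
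\begin{equation}\label{e:psi}
 (\psi_i-\pi_m^*\psi_i)\,\psi_{n+1}\cdots\psi_{n+m}=0\qquad(i\le n).
\end{equation}
Indeed, the first factor is a sum of divisors on which $i$ and some $j\ge1$ forgotten markings lie on a rational tail. The moduli space of that tail has dimension $j-1$, and it carries $j$ cotangent classes.

\begin{theorem}[The MLK correspondence]\label{t:mlk}
Let $\fX$ be a target of kind \textup{(M)} or \textup{(Q)}, with $w$ and $A$ as in Section~\ref{ss:targets}, and suppose that $\rho+\ZZ\sigma$ consists of R-charges. Let $\nu=2g-2+n>0$. Let $a,b\ge0$ be integers different from $1$, and also different from $2$ if $n=0$. Define $\bt$ by \eqref{e:t}.

Then $(\bt\Omega^\rho)_{g,n}(\alpha)$ is a polynomial of degree at most $a\nu$ in $x$ and at most $b\nu$ in $y$, and
\[
 \Omega^{\rho+(a-b)\sigma}_{g,n}(\alpha)=\big[x^{a\nu}y^{b\nu}\big]\,(\bt\Omega^\rho)_{g,n}(\alpha)\qquad\text{in }\CH^*(\Mbar_{g,n}).
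\]
In particular, the choice $(a,b)=(4,3)$ expresses $\Omega^{\rho+\sigma}_{g,n}$ by a finite formula in $\Omega^\rho$, for all $g$ and $n$.
\end{theorem}

\begin{proof}
Differentiating $(\bt\Omega^\rho)_{g,n}$ with respect to $x$ replaces one insertion of $\bt$ by $\partial_x\bt(\psi_{n+1})$. By \eqref{e:psi}, this $\psi_{n+1}$ may be taken to be pulled back from $\Mbar_{g,n+1}$. So $\bt\Omega^\rho$ satisfies the equations of Proposition~\ref{p:ode}.

These equations, taken for all $n$ and $\alpha$, determine a system of classes from its value at $x=y=0$, by induction on the total degree in $x$ and $y$. Hence $\bt\Omega^\rho=\Phi$. Now apply Proposition~\ref{p:poly}.
\end{proof}

When $X$ is proper we may take $A$ trivial, and no equivariant parameters appear.

\begin{example}
The value $a=1$ has to be excluded. Let $X=\CC$, with $T=A=\CC^*$ acting with weight $\lambda$, and let $w=0$, $\rho=0$, $\sigma=1$, $b=0$. Then $v_{-k}=\prod_{i=1}^k(\lambda-iz)^{-1}$. On $\Mbar_{1,1}$ we have $\lambda_1=\kappa_1=\psi$ and $\Omega^0_{1,1}=1-\psi/\lambda$. With $\xi=x/\lambda$ one finds
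\[
 (\bt\Omega^0)_{1,1}=\Big(1-\frac\psi\lambda\Big)\cdot
 \begin{cases}
  (1+\xi)^2-(\xi^2-2\xi)\,\psi/\lambda & \text{if } a=2,\\[2pt]
  1+\xi+\frac{\xi}{1+\xi}\,\psi/\lambda & \text{if } a=1.
 \end{cases}
\]
For $a=2$ the coefficient of $x^2$ is $\lambda^{-2}(1-2\psi/\lambda)$. This is the inverse equivariant Euler class of $\pi_*\olog^2$, as the theorem asserts. For $a=1$ the series is not a polynomial.
\end{example}

\subsection{Lagrangian cones}
We now recover the form in which the correspondence is stated in \cite{LPS}. Consider case (M) with $w=0$, in cohomology, and pass to the fraction field of the coefficient ring. Let $\star$ be the quantum product of $X$.

Recall from \cite{Gi} that the genus zero ancestor potential of $X$, with dilaton shift $-z\mathbf 1$, generates an overruled cone $\mathcal C_X$ which contains $zH[[z]]$. Near a point $-zh(z)$ with $h(0)$ invertible for $\star$, the cone is the graph of the differential of a function vanishing to third order. The Taylor coefficients of order $n$ of this function are regular in $h$ on that locus, and homogeneous of degree $2-n$. Each involves finitely many coefficients of $h$.

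\begin{corollary}\label{c:cone}
For every $\rho$ there is a unique $v\in H[[z]]$ such that the dilaton equation
\begin{equation}\label{e:dil}
 \pi_{1*}\,\Omega^\rho_{g,n+1}\big(\alpha,\psi_{n+1}v(\psi_{n+1})\big)=(2g-2+n)\,\Omega^\rho_{g,n}(\alpha)
\end{equation}
holds for all $g$ and $n$. The element $v(0)$ is invertible. The genus zero ancestor potential of $\Omega^\rho$, with dilaton shift $-zv(z)$, generates the germ of $\mathcal C_X$ at that point.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{t:mlk} to the pair $(0,\rho)$ with $(a,b)=(4,3)$, and put $h=\mathbf 1-\bt/z$. The part of $(\bt\Omega^0)_{0,n}(\alpha)$ in $H^0(\Mbar_{0,n})$ is $(\alpha_1\star\dots\star\alpha_n,h(0)^{2-n})$. Taking $n=3$ shows that $h(0)^{-1}$ is a polynomial of bidegree at most $(a,b)$. Let $u$ be its coefficient of $x^ay^b$. Then the part of $\Omega^\rho_{0,n}(\alpha)$ in $H^0$ is $(\alpha_1\star\dots\star\alpha_n,u^{n-2})$.

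The theorem for the pair $(\rho,-\rho)$ expresses $\Omega^0_{0,3}$ through these parts alone, for dimension reasons. It follows that $\mathbf 1$ is a multiple of $u$, so $u$ is invertible. Consequently the linear map
\begin{equation}\label{e:inj}
 v\longmapsto\pi_{1*}\,\Omega^\rho_{0,n+1}\big(\,\cdot\,,\psi_{n+1}v(\psi_{n+1})\big)
\end{equation}
is injective on $H[z]/z^{n-2}$. Indeed, a lowest term $v_jz^j$ contributes
\[
 \kappa_j\,(\alpha_1\star\dots\star\alpha_n\star v_j,u^{n-1})
\]
in degree $j$, and $\kappa_j\ne0$ for $j\le n-3$. This proves uniqueness.

The classes $\Omega'_{g,n}=(x^ay^b)^{2-2g-n}(\bt\Omega^0)_{g,n}$ are polynomials in $x^{-1}$ and $y^{-1}$, with constant term $\Omega^\rho_{g,n}$. By the dilaton equation for $X$ and \eqref{e:psi}, they satisfy \eqref{e:dil} with $h'=x^ay^bh$ in place of $v$. The map \eqref{e:inj} for $\Omega'$ has a rational left inverse which is regular at $x=y=\infty$. So each coefficient of $h'$ is rational and regular there. Its value there defines $v$, which satisfies \eqref{e:dil} and has $v(0)=u^{-1}$.

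The genus zero correlators of $\Omega'$ are the Taylor coefficients of $\mathcal C_X$ at $-zh'$. This is an identity of rational functions, and we evaluate it at $x=y=\infty$.
\end{proof}

For $[\CC^N/G]$ ancestors and descendants agree. In the range $cc_j<d$ treated in \cite{LPS}, the twisted theory has a unit, which must be $v$. So the corollary contains their identification of cones.

\subsection{Superpotentials and local Gromov--Witten theory}
When the superpotential has enough symmetry, the nonequivariant theory is also determined by the untwisted theory of the ambient space.

\begin{corollary}
Suppose that $w\ne0$ and that $X^A$ is proper. Then for every R-charge $\rho$ and all $g$ and $n$, the class $\Omega^\rho_{g,n}(\alpha)$ of $(X,w)$ equals
\[
 \big[x^{4\nu}y^{3\nu}\big]\,(\bt\Omega^0)_{g,n}(i_*\alpha).
\]
Here $i\colon I\to\bar IX$ is the inclusion, and $\Omega^0$ and $\bt$ are formed without superpotential, for the pair $(0,\rho)$. If $\Crit(w)$ is proper and the $\alpha_j$ are unlocalized classes, this expression has a nonequivariant limit, which is the nonequivariant class of $(X,w)$.
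\end{corollary}

\begin{proof}
The localized virtual pullback pushes forward to the ordinary one \cite{KL1}, and the latter commutes with $i_*$. Since $X^A$ is proper, the theory without superpotential is defined, and its value on $i_*\alpha$ is therefore $\Omega^\rho_{g,n}(\alpha)$. Apply Theorem~\ref{t:mlk} to it. If $\Crit(w)$ is proper, the whole zero locus of $\delta$ is proper in bounded degree, so $\Omega^\rho$ is defined without localization.
\end{proof}

\section{The CTC and the equivariant LG/CY correspondence}\label{s:ctc}

\subsection{The statements}
Let $\fX_+$ and $\fX_-$ be two targets with the same tori $T$ and $A$, and with $w=0$. We work in cohomology, with state spaces $H_\pm$ and Poincar\'e pairings $\eta_\pm$. The main example is a pair of phases of one stack $[V/\Gamma]$. The pair $K_{\PP(G)}$, $[\CC^N/G]$ of \cite{LPS} arises from $V=\CC^N\oplus\CC$, with $T=\CC^*$ scaling the last coordinate.

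Let $\KK_\pm$ be the algebra generated, over the field of equivariant parameters, by the coefficients of all the classes $\Omega^{\pm,0}_{g,n}$ and $v^\pm_\gamma$. By Theorem~\ref{t:mlk}, the same algebra is obtained with any $\rho$ in place of $0$. Thus convergence and analytic continuation in $q$ for one R-charge, and for the Seidel classes, imply the same for all R-charges. A choice of analytic continuation maps $\KK_+$ and $\KK_-$ to a common ring. We fix such homomorphisms, and use nothing else about them.

Let $R(z)\in\Hom(H_-,H_+)[[z]]$ be invertible and symplectic, with coefficients in this ring. Recall from \cite[\S2]{PPZ} that $R\Omega$ is a sum over stable graphs. It has $\Omega$ at the vertices, $R^{-1}(\psi)$ on the legs, and
\[
 \frac{\eta_-^{-1}-R^{-1}(\psi')\,\eta_+^{-1}\,R^{-1}(\psi'')^{\top}}{\psi'+\psi''}
\]
on the edges. For a cocharacter $\rho$, consider the statement
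\begin{equation}\tag{$\ast_\rho$}
 \Omega^{+,\rho}_{g,n}=(R\,\Omega^{-,\rho})_{g,n}\qquad\text{for all $g,n$ with }2g-2+n>0 .
\end{equation}
For $\rho=0$ this is the all-genus CTC, in ancestor form. For the pair of \cite{LPS} and $\rho=1$ it is the all-genus equivariant LG/CY correspondence. It relates twisted FJRW theory to the theory of $\PP(G)$ twisted by the Euler class of the anticanonical bundle, both in their quasimap versions.

\begin{definition}
The transformation $R$ is \emph{compatible with shifts} if $Rv^-_\gamma=v^+_\gamma$ for every cocharacter $\gamma$.
\end{definition}

This is a condition on genus zero data only. It takes the place of the refinement of the CTC which is assumed in \cite{LPS}.

\subsection{The equivalence}

\begin{theorem}[CTC $\Leftrightarrow$ equivariant LG/CY]\label{t:ctc}
Let $R$ be compatible with shifts. If $(\ast_\rho)$ holds for one cocharacter $\rho$, then it holds for all cocharacters, with the same $R$.
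\end{theorem}

\begin{proof}
We first note that $(R\bt)(R\Omega)=R(\bt\Omega)$ for any $\bt$ as in Section~\ref{s:mlk}. This is shown in \cite[\S2]{PPZ} for series divisible by $z^2$, and the argument needs only divisibility by $z$. In the graph sum on the left, each forgotten leg carries $\bt(\psi)$. A vertex which becomes unstable has dimension less than its number of forgotten legs, so it contributes zero. On the remaining graphs, \eqref{e:psi} lets us replace the other cotangent classes by their pullbacks. Summing over the forgotten legs at each vertex gives the right side.

Now assume $(\ast_\rho)$ and let $\sigma$ be any cocharacter. Form the series $\bt^\pm$ of \eqref{e:t} with $(a,b)=(4,3)$. Compatibility with shifts gives $\bt^+=R\bt^-$, and therefore
\[
 \bt^+\Omega^{+,\rho}=(R\bt^-)(R\Omega^{-,\rho})=R\big(\bt^-\Omega^{-,\rho}\big).
\]
Take the coefficient of $x^{4\nu}y^{3\nu}$ in the component $(g,n)$. By Theorem~\ref{t:mlk}, the left side gives $\Omega^{+,\rho+\sigma}_{g,n}$.

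On the right, consider a stable graph, and put $\nu_i=2g_i-2+n_i$ for each vertex $i$, so that $\sum\nu_i=\nu$. The legs and edges do not involve $x$ or $y$. By Theorem~\ref{t:mlk}, the class at vertex $i$ is a polynomial of bidegree at most $(4\nu_i,3\nu_i)$. So the coefficient in question is obtained by taking the top coefficient at every vertex, which is $\Omega^{-,\rho+\sigma}_{g_i,n_i}$. The sum over graphs is $(R\Omega^{-,\rho+\sigma})_{g,n}$, and this proves $(\ast_{\rho+\sigma})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGV} D.~Abramovich, T.~Graber and A.~Vistoli, \emph{Gromov--Witten theory of Deligne--Mumford stacks}, Amer. J. Math. 130 (2008).

\bibitem{AV} D.~Abramovich and A.~Vistoli, \emph{Compactifying the space of stable maps}, J. Amer. Math. Soc. 15 (2002).

\bibitem{BCOV} M.~Bershadsky, S.~Cecotti, H.~Ooguri and C.~Vafa, \emph{Kodaira--Spencer theory of gravity and exact results for quantum string amplitudes}, Comm. Math. Phys. 165 (1994).

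\bibitem{BMO} A.~Braverman, D.~Maulik and A.~Okounkov, \emph{Quantum cohomology of the Springer resolution}, Adv. Math. 227 (2011).

\bibitem{Br} M.~Brion, \emph{Equivariant Chow groups for torus actions}, Transform. Groups 2 (1997).

\bibitem{CCF} H.-L.~Chang, Q.~Chao and H.~Fan, \emph{The all-genus LG/CY correspondence for Fermat hypersurfaces and diagonal quotients}, arXiv:2612.35375.

\bibitem{CGLLZ} H.-L.~Chang, S.~Guo, J.~Li, W.-P.~Li and Y.~Zhou, \emph{Stability conditions in the mathematical gauged linear sigma model}, arXiv:2312.11174.

\bibitem{CKL} H.-L.~Chang, Y.-H.~Kiem and J.~Li, \emph{Torus localization and wall crossing for cosection localized virtual cycles}, Adv. Math. 308 (2017); numbering as in arXiv:1502.00078.

\bibitem{CL} H.-L.~Chang and J.~Li, \emph{Gromov--Witten invariants of stable maps with fields}, Int. Math. Res. Not. (2012).

\bibitem{CCK} D.~Cheong, I.~Ciocan-Fontanine and B.~Kim, \emph{Orbifold quasimap theory}, Math. Ann. 363 (2015).

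\bibitem{ChR} A.~Chiodo and Y.~Ruan, \emph{Landau--Ginzburg/Calabi--Yau correspondence for quintic three-folds via symplectic transformations}, Invent. Math. 182 (2010).

\bibitem{CG} T.~Coates and A.~Givental, \emph{Quantum Riemann--Roch, Lefschetz and Serre}, Ann. of Math. 165 (2007).

\bibitem{CR} T.~Coates and Y.~Ruan, \emph{Quantum cohomology and crepant resolutions: a conjecture}, Ann. Inst. Fourier 63 (2013).

\bibitem{Co} K.~Costello, \emph{Higher genus Gromov--Witten invariants as genus zero invariants of symmetric products}, Ann. of Math. 164 (2006).

\bibitem{EG} D.~Edidin and W.~Graham, \emph{Localization in equivariant intersection theory and the Bott residue formula}, Amer. J. Math. 120 (1998).

\bibitem{FJR} H.~Fan, T.~Jarvis and Y.~Ruan, \emph{A mathematical theory of the gauged linear sigma model}, Geom. Topol. 22 (2018).

\bibitem{Gi} A.~Givental, \emph{Symplectic geometry of Frobenius structures}, in: Frobenius manifolds, Aspects Math. E36, Vieweg, 2004.

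\bibitem{GJR} S.~Guo, F.~Janda and Y.~Ruan, \emph{All genus Landau--Ginzburg/Calabi--Yau correspondence for quintic 3-folds}, arXiv:2612.38690.

\bibitem{Ha} B.~Hassett, \emph{Moduli spaces of weighted pointed stable curves}, Adv. Math. 173 (2003).

\bibitem{HS} L.~Heath and M.~Shoemaker, \emph{Quantum Serre duality for quasimaps}, arXiv:2107.05751.

\bibitem{Ir} H.~Iritani, \emph{Shift operators and toric mirror theorem}, Geom. Topol. 21 (2017).

\bibitem{Jo} J.-P.~Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en K-th\'eorie alg\'ebrique}, Lecture Notes in Math. 341, Springer, 1973.

\bibitem{KL1} Y.-H.~Kiem and J.~Li, \emph{Localizing virtual cycles by cosections}, J. Amer. Math. Soc. 26 (2013).

\bibitem{KL2} Y.-H.~Kiem and J.~Li, \emph{Quantum singularity theory via cosection localization}, arXiv:1806.00116.

\bibitem{LPS} Y.-P.~Lee, N.~Priddis and M.~Shoemaker, \emph{A proof of the Landau--Ginzburg/Calabi--Yau correspondence via the crepant transformation conjecture}, arXiv:1410.5503.

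\bibitem{Ok} A.~Okounkov, \emph{Lectures on K-theoretic computations in enumerative geometry}, IAS/Park City Math. Ser. 24, Amer. Math. Soc., 2017.

\bibitem{PPZ} R.~Pandharipande, A.~Pixton and D.~Zvonkine, \emph{Relations on $\Mbar_{g,n}$ via $3$-spin structures}, J. Amer. Math. Soc. 28 (2015).

\bibitem{Se} P.~Seidel, \emph{$\pi_1$ of symplectic automorphism groups and invertibles in quantum homology rings}, Geom. Funct. Anal. 7 (1997).

\bibitem{Sh} M.~Shoemaker, \emph{Towards a mirror theorem for GLSMs}, arXiv:2108.12360.

\bibitem{Ts} H.-H.~Tseng, \emph{Orbifold quantum Riemann--Roch, Lefschetz and Serre}, Geom. Topol. 14 (2010).

\bibitem{Zh} Y.~Zhou, \emph{Quasimap wall-crossing for GIT quotients}, Invent. Math. 227 (2022).

\end{thebibliography}

\end{document}
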